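\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}
\newtheorem{openproblem}{Open Problem}
\newtheorem{example}{Example}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\AM}{\mathcal A_M}
\newcommand{\spt}{\operatorname{spt}}

\title[Evans' approximation and the Aubry set]{A Direct Proof that Evans' Variational Approximation Detects the Aubry Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Aubry set; exponential minimizers; strict subsolutions; weak KAM theory}
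\subjclass[2020]{35F21, 37J51, 49L25}

\begin{document}

\begin{abstract}
For a smooth Tonelli Hamiltonian $H$ on $\T^n$, let $u_\infty$ be a uniform subsequential limit of the minimizers of $\int_{\T^n}e^{kH(Dw,x)}\,dx$.
Tran and Yu showed that, when the Mather quotient has zero one-dimensional Hausdorff measure, $u_\infty$ is a critical subsolution, strict outside the projected Aubry set $\A$, and they identified $\A$ in two ways in terms of $u_\infty$.
We give a short proof of their theorem.
Strictness near a given point outside $\A$ is obtained directly, by comparing $u_\infty$ with a strict subsolution perturbed by a bump function, and the two descriptions of $\A$ follow from it.
The argument involves neither calibrated curves nor the theory of absolute minimizers.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Evans03}, Evans proposed to approach weak KAM theory through a sequence of convex minimization problems.
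Given a Tonelli Hamiltonian $H=H(p,x)\in C^\infty(\R^n\times\T^n)$ and $k\in\mathbb N$, let $u_k$ be the minimizer of
\begin{equation}\label{eq:Ik}
    I_k[w]:=\int_{\T^n}e^{kH(Dw,x)}\,dx
    \qquad\text{over } w\in W^{1,\infty}(\T^n) \text{ with } \int_{\T^n}w\,dx=0.
\end{equation}
Evans showed that the uniform subsequential limits $u_\infty$ of $\{u_k\}$ are absolute minimizers for $H$ and satisfy $H(Du_\infty,x)\leq c$ a.e., where $c$ is the critical value.

On the projected Aubry set $\A$, this inequality cannot be improved.
Indeed, for every critical subsolution $u$, the set
\[
    D_u:=\{x\in\T^n\,:\,u\text{ is differentiable at $x$ and }H(Du(x),x)=c\}
\]
contains $\A$.
Yu predicted that Evans' limits make this set as small as possible.

\begin{conjecture}[{\cite[Conjecture 3.9]{Yu07}}]\label{conj}
$D_{u_\infty}=\A$.
\end{conjecture}

The case $n=1$ goes back to \cite{Yu07}.
Recently, Tran and Yu \cite{TY26} established the conjecture whenever the Mather quotient $(\AM,\delta_M)$ is negligible for the one-dimensional Hausdorff measure $\mathcal H^1$.
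Our aim is to give a simpler proof of their theorem, which reads as follows.
The terminology is recalled in Section~\ref{sec:pre}.

\begin{theorem}[{\cite[Theorem 1.1]{TY26}}]\label{thm:main}
Let $H\in C^\infty(\R^n\times\T^n)$ be a Tonelli Hamiltonian such that
\begin{equation}\label{eq:H1}
    \mathcal H^1(\AM,\delta_M)=0.
\end{equation}
Then each uniform subsequential limit $u_\infty$ of the minimizers of \eqref{eq:Ik} is a critical subsolution, is strict outside $\A$, and satisfies
\[
    D_{u_\infty}=\A=\{x\in\T^n\,:\,u_\infty(x)=u_-(x)\},
\]
where $u_-=\lim_{t\to\infty}(T_t^-u_\infty+ct)$.
\end{theorem}

Fathi, Figalli and Rifford \cite[Theorem 1.1]{FFR09} proved that \eqref{eq:H1} holds for every smooth Tonelli Hamiltonian when $n\leq3$.
As in \cite{TY26}, this yields the following.

\begin{corollary}
For $n\leq 3$, the conclusions of Theorem~\ref{thm:main}, and in particular Conjecture~\ref{conj}, are valid for every smooth Tonelli Hamiltonian.
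\end{corollary}

Our proof rests on one comparison principle, Lemma~\ref{lem:comparison}: for any $v\in C^1(\T^n)$, an upper bound for $H(Dv,x)$ on the set $\{|u_\infty-v|<\varepsilon\}$ is also an upper bound for $H(Du_\infty,x)$ there.
To see that $u_\infty$ is strict near a point $x_0\notin\A$, we therefore only need a $C^1$ subsolution, strict outside $\A$, which agrees with $u_\infty$ at $x_0$ and at no point of $\A$.
Under \eqref{eq:H1}, any strict $C^1$ subsolution can be put in this position by adding a constant and a small bump.

\begin{remark}
The proof in \cite{TY26} is by contradiction.
It attaches a backward calibrated curve to a point of $\{u_\infty=u_-\}\setminus\A$, shows that the difference between $u_\infty$ and a strict subsolution increases along this curve, and finds a point of the curve at which a truncation estimate contradicts the calibration.
This identifies $\{u_\infty=u_-\}$.
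Strictness and the description of $D_{u_\infty}$ are then deduced from Evans' theorem that $u_\infty$ is an absolute minimizer and from Yu's theorem on periodic absolute minimizers \cite[Theorem 3.4]{Yu07}.

The bump allows us to make the estimate at the prescribed point $x_0$.
Hence no curve is needed, and no result from \cite{Evans03}, \cite{Yu07} or \cite{TY26} is invoked.
Moreover, we pass to the limit only in an inequality that is linear in $u_k$.
This replaces the $W^{1,q}$ bounds, the weak lower semicontinuity theorem and the second limit in an auxiliary exponent used in \cite{TY26}.
\end{remark}

\begin{remark}
Two ingredients are taken from \cite{TY26}, and both are proved again below.
The competitor in Lemma~\ref{lem:comparison} is, up to a constant, the band truncation of \cite[Lemma 3.1]{TY26}.
Also, \eqref{eq:H1} is used as in \cite[Lemma 3.2]{TY26}, to find a value that a difference of two subsolutions omits on $\A$.
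The latter idea goes back to \cite{FFR09}; see also \cite{CM26}.
Perturbing a subsolution in the region where it is strict is a familiar device in weak KAM theory \cite{FS04,FS05}.
Our contribution is the observation that this device makes the dynamical part of the argument unnecessary.
\end{remark}

\section{Preliminaries}\label{sec:pre}

We fix the notation and list the classical facts that will be used.
General references are \cite{Fathi08,TranHJ} and \cite[Section 2]{FFR09}.

\subsection{Hamiltonian and Lagrangian setting}
The torus $\T^n=\R^n/\Z^n$ has volume one.
The Hamiltonian $H$ is \emph{Tonelli} if $D^2_{pp}H$ is positive definite and $H(p,x)/|p|\to\infty$ as $|p|\to\infty$, uniformly in $x$.
Its Lagrangian $L$ is continuous, and
\begin{equation}\label{eq:Legendre}
    L(q,x)=\sup_{p\in\R^n}\{p\cdot q-H(p,x)\},
    \qquad
    H(p,x)=\sup_{q\in\R^n}\{p\cdot q-L(q,x)\}.
\end{equation}
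For $t>0$, let $h_t(x,y)$ be the infimum of $\int_0^tL(\dot\gamma,\gamma)\,d\tau$ over absolutely continuous curves in $\T^n$ with $\gamma(0)=x$ and $\gamma(t)=y$.
The backward Lax--Oleinik semigroup is
\[
    T_t^-w(x):=\inf_{y\in\T^n}\{w(y)+h_t(y,x)\}.
\]

\subsection{Cell problem and critical subsolutions}
The \emph{critical value} $c$ is the only constant for which
\begin{equation}\label{eq:cell}
    H(Dw,x)=c\qquad\text{in }\T^n
\end{equation}
has a viscosity solution.
For each $w\in C(\T^n)$, the uniform limit
$w_-:=\lim_{t\to\infty}(T_t^-w+ct)$
exists and is such a solution \cite{Fathi98}.

A \emph{critical subsolution} is a Lipschitz function $w$ on $\T^n$ with $H(Dw,x)\leq c$ a.e.
Every critical subsolution satisfies
\begin{equation}\label{eq:dom}
    w(y)-w(x)\leq h_t(x,y)+ct\qquad\text{for all }x,y\in\T^n,\ t>0.
\end{equation}

\subsection{Aubry set and Mather quotient}
The Peierls barrier and the projected Aubry set are
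\[
    h(x,y):=\liminf_{t\to\infty}\bigl(h_t(x,y)+ct\bigr),
    \qquad
    \A:=\{x\in\T^n\,:\,h(x,x)=0\}.
\]
The set $\A$ is nonempty and compact.
The function $\delta_M(x,y):=h(x,y)+h(y,x)$ is a semidistance on $\A$, and the associated metric space is the \emph{Mather quotient} $(\AM,\delta_M)$.
A critical subsolution $w$ is \emph{strict outside $\A$} if each compact set $K\subset\T^n\setminus\A$ admits a constant $\lambda_K<c$ with $H(Dw,x)\leq\lambda_K$ a.e.\ in $K$.

The following properties hold for all Tonelli Hamiltonians.

\begin{itemize}
\item \textbf{Property 1 (Equality on $\A$).}
$\A\subset D_w$ for every critical subsolution $w$; see \cite[Section 2.2]{FFR09}.

\item \textbf{Property 2 (Uniqueness set).}
Two viscosity solutions of \eqref{eq:cell} that agree on $\A$ agree on $\T^n$; see \cite{Fathi08,FS05}.

\item \textbf{Property 3 (A strict $C^1$ subsolution).}
By \cite{FS04}, some $v\in C^1(\T^n)$ satisfies
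\begin{equation}\label{eq:strict}
    H(Dv,x)\leq c\quad\text{in }\T^n,
    \qquad
    H(Dv,x)<c\quad\text{in }\T^n\setminus\A.
\end{equation}
\end{itemize}

\section{Proofs}

We write $u=u_\infty$, and $k$ runs through a subsequence along which $u_k\to u$ uniformly.

\subsection{A comparison principle for the limit}
The next lemma does not require \eqref{eq:H1}.

\begin{lemma}\label{lem:comparison}
Let $v\in C^1(\T^n)$, $\varepsilon>0$ and $\lambda\in\R$ be such that
\[
    H(Dv,x)\leq\lambda\qquad\text{in } U:=\{|u-v|<\varepsilon\}.
\]
Then $u$ is locally Lipschitz in $U$, and $H(Du(x),x)\leq\lambda$ at every $x\in U$ where $u$ is differentiable.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(U)$ with $\zeta\geq0$ and $\int\zeta\,dx=1$, and choose $\delta$ with $\max_{\spt\zeta}|u-v|<\delta<\varepsilon$.
For large $k$,
\[
    \spt\zeta\subset E_k:=\{|u_k-v|<\delta\}\subset U.
\]
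The Lipschitz function
\[
    w_k:=\max\bigl\{u_k-\delta,\ \min\{v,\,u_k+\delta\}\bigr\}
\]
equals $v$ in $E_k$ and $u_k\pm\delta$ elsewhere.
Thus $Dw_k=Dv$ in $E_k$, and $Dw_k=Du_k$ a.e.\ outside $E_k$.
Since additive constants do not affect $I_k$, we have $I_k[u_k]\leq I_k[w_k]$, and so
\[
    \int_{E_k}e^{kH(Du_k,x)}\,dx\leq\int_{E_k}e^{kH(Dv,x)}\,dx\leq e^{k\lambda}.
\]
For any $q\in\R^n$, \eqref{eq:Legendre} and Jensen's inequality for the measure $\zeta\,dx$ now give
\[
    \int\bigl(q\cdot Du_k-L(q,x)\bigr)\zeta\,dx
    \leq\frac1k\log\int e^{kH(Du_k,x)}\zeta\,dx
    \leq\lambda+\frac{\log\|\zeta\|_{L^\infty}}{k}.
\]
Integrating by parts and letting $k\to\infty$, we find that $q\cdot Du\leq L(q,x)+\lambda$ in $U$ in the sense of distributions.
As $u$ and $L$ are continuous, mollifying and integrating along a segment yields
\[
    u(x+tq)-u(x)\leq\int_0^t\bigl(L(q,x+\tau q)+\lambda\bigr)\,d\tau
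\]
whenever $t>0$ and $x+[0,t]q\subset U$.
Taking $|q|=1$ shows that $u$ is locally Lipschitz in $U$.
If $u$ is differentiable at $x\in U$, we divide by $t$ and let $t\downarrow0$ to get $q\cdot Du(x)-L(q,x)\leq\lambda$ for all $q$.
By \eqref{eq:Legendre}, this means $H(Du(x),x)\leq\lambda$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v$ be as in \eqref{eq:strict}.
Lemma~\ref{lem:comparison}, with $\lambda=c$ and $\varepsilon>\|u-v\|_{L^\infty}$, shows that $u$ is a critical subsolution.

\medskip
\noindent\textbf{Step 1. $u$ is strict outside $\A$, and $D_u=\A$.}
Let $x_0\notin\A$.
After adding a constant to $v$, we may assume that $z:=u-v$ vanishes at $x_0$.
By \eqref{eq:dom}, for $x,y\in\A$,
\[
    z(y)-z(x)=\bigl(u(y)-u(x)\bigr)+\bigl(v(x)-v(y)\bigr)\leq h(x,y)+h(y,x)=\delta_M(x,y).
\]
Hence $z(\A)\subset\R$ is a Lipschitz image of $(\AM,\delta_M)$, and it has measure zero by \eqref{eq:H1}.

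Choose $\varphi\in C_c^\infty(\T^n\setminus\A)$ with $\varphi(x_0)=1$, and set
\[
    v_s:=v+s(1-\varphi).
\]
We have $Dv_s=Dv$ outside $\spt\varphi$, and $\max_{\spt\varphi}H(Dv,x)<c$.
So $v_s$ still satisfies \eqref{eq:strict} when $|s|$ is small.
Fix such an $s$ that does not belong to $z(\A)$.
Then
\[
    u-v_s=0\quad\text{at }x_0,
    \qquad
    u-v_s=z-s\neq0\quad\text{everywhere on }\A.
\]
Take $0<\varepsilon<\min_\A|z-s|$.
The compact set $\{|u-v_s|\leq\varepsilon\}$ does not meet $\A$, so the maximum $\lambda$ of $H(Dv_s,x)$ over this set is less than $c$.
By Lemma~\ref{lem:comparison} applied to $v_s$,
\[
    H(Du(x),x)\leq\lambda<c
\]
at every point of differentiability of $u$ in the neighborhood $\{|u-v_s|<\varepsilon\}$ of $x_0$.
In particular, $x_0\notin D_u$, and Property 1 gives $D_u=\A$.
Finitely many of these neighborhoods cover any compact subset of $\T^n\setminus\A$, so $u$ is strict outside $\A$.

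\medskip
\noindent\textbf{Step 2. $\{u=u_-\}=\A$.}
For any critical subsolution $w$, \eqref{eq:dom} and the definition of $T_t^-$ give
$w(x)\leq T_t^-w(x)+ct\leq w(x)+h_t(x,x)+ct$.
Taking the lower limit as $t\to\infty$, we obtain
\begin{equation}\label{eq:wminus}
    w\leq w_-\quad\text{in }\T^n,
    \qquad
    w=w_-\quad\text{on }\A.
\end{equation}
In particular, $u=u_-$ on $\A$.

Now let $x_0\notin\A$, and let $\varphi$ be as above.
By Step 1, $H(Du,x)$ is a.e.\ bounded away from $c$ on $\spt\varphi$.
Since $Du$ is bounded, $w:=u+\theta\varphi$ is a critical subsolution for small $\theta>0$.
By \eqref{eq:wminus}, $w_-=w=u=u_-$ on $\A$, so $w_-=u_-$ in $\T^n$ by Property 2.
Therefore
\[
    u(x_0)<w(x_0)\leq w_-(x_0)=u_-(x_0).\qedhere
\]
\end{proof}

\begin{remark}
Hypothesis \eqref{eq:H1} served only to provide arbitrarily small $s\notin z(\A)$.
Thus, in any dimension and without \eqref{eq:H1}, $u$ is strict near each $x_0\notin\A$ for which $(u-v)(x_0)$ is not an interior point of $(u-v)(\A)$.
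This is a pointwise version of \cite[Remark 3.3]{TY26}.
\end{remark}

\section{Open problems}

Our argument does not decide whether Conjecture~\ref{conj} holds for all smooth Tonelli Hamiltonians when $n\geq4$; see \cite[Open Problem 4]{TY26}.
It does suggest a question about the selection of the limit, because the conclusion of Lemma~\ref{lem:comparison} rules out some solutions of the Aronsson equation $D_pH(Dw,x)\cdot D\bigl(H(Dw,x)\bigr)=0$.

\begin{example}
Following \cite[Example 1]{TY26}, let $H(p,x)=p^2+\sin^2x$ on $\R/2\pi\Z$.
The function $w=\sin x$ satisfies $H(w',x)\equiv1$, and so it solves the Aronsson equation.
However, for $v\equiv0$ we have $H(v',x)\leq\frac14$ on $\{|w-v|<\frac12\}$.
Hence Lemma~\ref{lem:comparison} fails with $w$ in place of $u$.
\end{example}

\begin{openproblem}
Is there only one $u\in C(\T^n)$ of mean zero for which the statement of Lemma~\ref{lem:comparison} holds for all $v$, $\varepsilon$ and $\lambda$?
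If so, all subsequential limits of $\{u_k\}$ coincide, which would answer \cite[Open Problem 1]{TY26}.
\end{openproblem}

\begin{thebibliography}{99}

\bibitem{CM26}
F. Camilli and C. Mendico,
\emph{Semi-discrete approximation of Ma\~n\'e, Aubry and Mather sets},
arXiv:2604.24148 (2026).

\bibitem{Evans03}
L. C. Evans,
\emph{Some new PDE methods for weak KAM theory},
Calc. Var. Partial Differential Equations \textbf{17} (2003), 159--177.

\bibitem{Fathi98}
A. Fathi,
\emph{Sur la convergence du semi-groupe de Lax--Oleinik},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{327} (1998), 267--270.

\bibitem{Fathi08}
A. Fathi,
\emph{Weak KAM Theorem in Lagrangian Dynamics},
preliminary version no.~10, 2008.

\bibitem{FFR09}
A. Fathi, A. Figalli and L. Rifford,
\emph{On the Hausdorff dimension of the Mather quotient},
Comm. Pure Appl. Math. \textbf{62} (2009), 445--500; arXiv:0711.1359.

\bibitem{FS04}
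A. Fathi and A. Siconolfi,
\emph{Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation},
Invent. Math. \textbf{155} (2004), 363--388.

\bibitem{FS05}
A. Fathi and A. Siconolfi,
\emph{PDE aspects of Aubry--Mather theory for quasiconvex Hamiltonians},
Calc. Var. Partial Differential Equations \textbf{22} (2005), 185--228.

\bibitem{TranHJ}
H. V. Tran,
\emph{Hamilton--Jacobi Equations: Theory and Applications},
Graduate Studies in Mathematics, vol.~213, American Mathematical Society, 2021.

\bibitem{TY26}
H. V. Tran and Y. Yu,
\emph{$L^\infty$ variational approximation of the Aubry set},
arXiv:2609.01557 (2026).

\bibitem{Yu07}
Y. Yu,
\emph{$L^\infty$ variational problems and weak KAM theory},
Comm. Pure Appl. Math. \textbf{60} (2007), 1111--1147.

\end{thebibliography}

\end{document}
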